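\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\smc}{{\sc Signed Max Cut ATLB}}
\newcommand{\mc}{{\sc Max Cut ATLB}}
\newcommand{\pt}[1]{\mathsf{pt}(#1)}
\newcommand{\ex}[1]{\mathsf{ex}(#1)}
\newcommand{\parts}{\mathcal{K}}

\title{A Simple Kernel for the Maximum Balanced Subgraph Problem Parameterized Above Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed graph is balanced if its negative edges form a cut. Given a connected signed graph with $n$ vertices and $m$ edges and a parameter $k$, we ask for a balanced subgraph with at least $\frac m2+\frac{n-1}4+\frac k4$ edges. Crowston, Gutin, Jones and Muciaccia (2013) proved that this problem has a kernel with $O(k^3)$ vertices, and Etscheid and Mnich (2018) lowered the bound to $O(k)$.

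We give a short, self-contained proof that there is a kernel with at most $75k$ vertices. Of the eleven reduction rules in the original proof it keeps two: one for twins and one for a vertex of degree two in a triangle. The same argument recovers the $8^kn^{O(1)}$-time algorithm for the problem and the corresponding kernel for Max Cut.
\end{abstract}

\section{Introduction}

A {\em signed graph} is a simple graph each of whose edges is either {\em positive} or {\em negative}. It is {\em balanced} if its vertices can be split into two sets, one possibly empty, so that the negative edges are exactly the edges between the two sets. Let $\beta(G)$ be the largest number of edges in a balanced subgraph of $G$. If all edges are negative, $\beta(G)$ is the size of a maximum cut.

A connected signed graph with $n$ vertices and $m$ edges satisfies $\beta(G)\ge\pt G$, where $\pt G=\frac m2+\frac{n-1}4$. This is due to Edwards \cite{Edw} for cuts and to Poljak and Turz\'ik \cite{PT} in general. In the problem \smc\ (above tight lower bound), we are given a connected signed graph $G$ and an integer parameter $k$, and must decide whether $\beta(G)\ge\pt G+\frac k4$. Its restriction to graphs with only negative edges is \mc.

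Crowston, Jones and Mnich \cite{CJM} showed that \mc\ is fixed-parameter tractable and has a kernel with $O(k^5)$ vertices. Crowston, Gutin, Jones and Muciaccia \cite{CGJM} solved \smc\ in time $8^kn^{O(1)}$. Their main theorem states that, in polynomial time, an instance can be either solved or replaced by an equivalent one with $O(k^3)$ vertices and no larger parameter. The proof has two stages. First, seven one-way reduction rules and a connectivity lemma from \cite{CGJ} produce a set $S$ of at most $3k$ vertices such that all blocks of $G-S$ are cliques. Then four two-way rules are applied relative to $S$, and blocks, paths and block interiors are bounded separately. Faria {\em et al.} \cite{FKSS} sharpened this analysis on special graph classes. Etscheid and Mnich \cite{EM} obtained a kernel with $O(k)$ vertices on all graphs, again finding $S$ by one-way rules and then reducing relative to $S$.

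We prove the main theorem of \cite{CGJM} with the bound $75k$ (Theorem \ref{thm:kernel}). The kernelization applies two local rules and answers {\sc Yes} if the graph is still large. As a linear kernel is known, our contribution is the proof; we do not pursue the linear running times of \cite{EM}.

Much of the work in the earlier proofs goes into controlling the connected components that arise when vertices are deleted. We avoid this by minimizing a quadratic form, whose minimum is subadditive over arbitrary disjoint vertex sets. One depth-first search splits the graph into a small set $S$ and cliques of {\em even} size. Such cliques contribute zero to the minimum, whether or not the rest of the graph is connected. A test on six vertices then determines all edges between the cliques, and this replaces the one-way rules and the connectivity lemma. Finally, a single random assignment collects a gain from many cliques at once, and this replaces the separate estimates of the second stage.

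Several ingredients are borrowed, although we prove everything that we use. The plan of removing a small set to leave a tree-like family of cliques, and the dynamic programming on that family, come from \cite{CJM}, whose kernel also uses a probabilistic argument. Bounding branching cliques by leaves is as in \cite{CGJM}. Our rules are Rules 8 and 10 of \cite{CGJM}, stated without reference to $S$; for Rule 8 this was done by Ferizovic {\em et al.} \cite{FHLMSS}. Induced stars and depth-first search trees are known tools for proving the lower bound itself; see \cite{EGK,GY,NT}.

\section{Terminology, Notation and Preliminaries}

Throughout, $G=(V,E)$ is a connected signed graph with $n$ vertices and $m$ edges. Its {\em excess} is $\ex G=4(\beta(G)-\pt G)$, so $(G,k)$ is a {\sc Yes}-instance exactly when $\ex G\ge k$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. An {\em all-negative clique} is a set of vertices joined pairwise by negative edges. A triangle is {\em negative} if it has an odd number of negative edges.

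Let $M$ be the symmetric $V\times V$ matrix with
\[
M_{uv}=\begin{cases}1&\text{if $u=v$ or $uv$ is a negative edge,}\\-1&\text{if $uv$ is a positive edge,}\\0&\text{otherwise,}\end{cases}
\]
and let $Q(x)=x^{\mathsf T}Mx$. We write $e_v$ for the unit vector at $v$, $x(U)$ for $\sum_{v\in U}x_v$, and $x|_U$ for the vector that agrees with $x$ on $U$ and is zero elsewhere. For $U\subseteq V$, put
\[
q(U)=\min\{Q(x|_U): x\in\{-1,1\}^V\}.
\]
An {\em assignment} $x\in\{-1,1\}^V$ {\em satisfies} an edge $uv$ if $M_{uv}x_ux_v=-1$. Thus $\beta(G)$ is the largest number of edges that an assignment satisfies. If $x$ satisfies $t$ edges, then $Q(x)=n+2m-4t$. Hence
\begin{equation}\label{eq:ex}
\ex G=1-q(V).
\end{equation}

To {\em switch} a set $W\subseteq V$ is to reverse the signs of the edges with exactly one end in $W$. This amounts to negating the variables $x_v$ with $v\in W$, so it preserves $q$ and the excess. It also preserves the negative triangles.

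\begin{lemma}\label{lem:sub}
If $U$ and $W$ are disjoint, then $q(U\cup W)\le q(U)+q(W)$. An induced star with $t\ge0$ edges has $q=1-t$, and an all-negative clique of even size has $q=0$.
\end{lemma}
\begin{proof}
The inequality holds because the average of $Q(x+y)$ and $Q(x-y)$ is $Q(x)+Q(y)$. All edges of a star can be satisfied at once, which gives $q=(t+1)-2t$. For an all-negative clique $K$ we have $Q(x|_K)=x(K)^2$.
\end{proof}

\section{Fixed-Parameter Tractability}\label{sec:fpt}

This section constructs the decomposition on which both the algorithm and the kernel rest. The algorithm itself (Theorem \ref{thm:fpt}) is not needed for the kernel.

\begin{definition}
A {\em decomposition} of $G$ consists of a nonempty set $S\subseteq V$ and a partition $\parts$ of $V\setminus S$ into all-negative cliques of even size, called {\em parts}. It is {\em stable} if the following conditions hold.
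\begin{description}
\item[A] There are no distinct parts $K,L$ such that $M$ is a nonzero constant on $K\times L$.
\item[B] If $U\subseteq V\setminus S$ has at most six vertices and meets every part in an even number of vertices, then $q(U)\ge0$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:dec}
In polynomial time we can switch $G$ and find a stable decomposition with $|S|\le3\,\ex G+1$.
\end{lemma}
\begin{proof}
Let $\phi(U)=|U|+3q(U)$. By Lemma \ref{lem:sub}, $\phi$ is subadditive on disjoint sets and equals $4-2t$ on an induced star with $t$ edges.

Take a depth-first search tree of $G$. While at least two vertices remain, choose a deepest one and remove its parent together with all remaining children of that parent. Siblings in the tree are nonadjacent in $G$, so each removed set is an induced star. If the root is left over, regard it as a last star, with no edges. Let $S$ be the union of the last star and all stars with at least two edges; then $\phi(S)\le4$. The other stars are single edges. Make them negative by switching and take them as the parts.

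If {\bf A} fails for $K,L$, switch $L$ if necessary and merge $K$ and $L$ into one part. If {\bf B} fails for $U$, move $U$ into $S$ and discard empty parts. In this case $q(U)\le-2$, since $q(U)\equiv|U|\equiv0\pmod2$. So $\phi(U)\le0$, and $\phi(S)\le4$ is preserved. Each step decreases $|V\setminus S|+|\parts|$, so we reach a stable decomposition in polynomial time.

Lemma \ref{lem:sub} gives $q(V)\le q(S)$. Hence $|S|\le4-3q(V)=3\,\ex G+1$ by (\ref{eq:ex}).
\end{proof}

\begin{lemma}\label{lem:struct}
In a stable decomposition, each part $K$ has a linear form $\ell_K$, equal either to $0$ or to $\pm x_p$ for a vertex $p$ of another part, such that, as polynomials,
\[
Q(x|_{V\setminus S})=\sum_{K\in\parts}\bigl(x(K)^2+2x(K)\ell_K\bigr).
\]
These forms can be found in polynomial time.
\end{lemma}
\begin{proof}
Call $y=e_w-e_z$ a {\em pair vector} if $w$ and $z$ are distinct vertices of one part; then $Q(y)=0$. For pair vectors $y,y'$ with disjoint supports, {\bf B} gives $0\le Q(y\pm y')=\pm2y^{\mathsf T}My'$, so
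\begin{equation}\label{eq:four}
y^{\mathsf T}My'=0.
\end{equation}
Let $u,v$ be distinct vertices of a part $K$ that avoids both supports. By (\ref{eq:four}), $(My)_u=(My)_v$, and likewise for $y'$. So {\bf B} gives
$0\le Q(e_u+e_v\pm y\pm y')=4\pm4(My)_u\pm4(My')_u$ for all choices of signs, that is,
\begin{equation}\label{eq:six}
|(My)_u|+|(My')_u|\le1.
\end{equation}
The same computation applies with $y'=0$. As $(My)_u=M_{uw}-M_{uz}$, it follows that row $u$ of $M$ is nonconstant on at most one part. On such a part it takes two consecutive values, and one of them only once.

Now fix distinct parts $K,L$. By (\ref{eq:four}), the rows of the submatrix on $K\times L$ differ by constants. Applying the last observation to both $K$ and $L$, we can write
\[
M_{uw}=\gamma+a_u+b_w\qquad(u\in K,\ w\in L),
\]
where each of the vectors $a,b$ is zero or has a single nonzero entry, equal to $\pm1$. Both vectors have a zero entry, so $\gamma$, $\gamma+a_u$ and $\gamma+b_w$ are entries of $M$.

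We claim that we can take $\gamma=0$. Suppose that $\gamma=1$; the case $\gamma=-1$ is the same after switching $L$. Then the nonzero entries of $a$ and $b$ equal $-1$. If $a\ne0$ and $|K|=2$, adding $1$ to both entries of $a$ gives a unit vector, so $\gamma$ can be absorbed into $a$. The same is true if $b\neq0$ and $|L|=2$. Suppose that neither case occurs. By {\bf A} and symmetry we may assume that $b_p=-1$ for some $p\in L$. Then $|L|\ge4$, and $K$ has two vertices $u,v$ with $a_u=a_v=0$. Give the value $1$ to $u,v,p$ and the value $-1$ to three other vertices of $L$. On these six vertices all entries of $M$ are $1$, except for the nonedges $up$ and $vp$. So $Q$ takes the value $0^2-2x_p(x_u+x_v)=-4$, contrary to {\bf B}. This proves the claim.

The edges between $K$ and $L$ therefore contribute $2x(K)\sum_{w\in L}b_wx_w+2x(L)\sum_{u\in K}a_ux_u$ to $Q$. If $b\ne0$, every row indexed by $K$ is nonconstant on $L$, and for a given $K$ this happens for at most one $L$. Put $\ell_K=\sum_{w\in L}b_wx_w$ for this $L$, and $\ell_K=0$ if there is none.
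\end{proof}

If $\ell_K=\pm x_p$, we call $p$ the {\em anchor} of $K$. The part containing $p$ is the {\em parent} of $K$, and $K$ is its {\em child}. Let $D$ be the digraph on $\parts$ with an arc from each child to its parent. All its out-degrees are at most one, but it may contain cycles. Including the edges that meet $S$, we obtain
\begin{equation}\label{eq:Q}
Q(x)=Q(x|_S)+\sum_{K\in\parts}F_K,\qquad F_K=x(K)^2+2\sum_{v\in K}x_vh_v,
\end{equation}
where $h_v=\ell_K+\sum_{s\in S}M_{vs}x_s$ for $v\in K$.

\begin{theorem}\label{thm:fpt}
There is an algorithm for \smc\ with running time $8^kn^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:dec}. If $|S|>3k$, then $\ex G\ge k$ and we answer {\sc Yes}. Otherwise try all of the at most $8^k$ assignments to $S$. By (\ref{eq:Q}), it remains to minimize
\[
\sum_{K\in\parts}\bigl(x(K)^2+2x(K)\ell_K\bigr)+\sum_{v\notin S}f_v(x_v)
\]
for known functions $f_v$. We treat each component of $D$ separately. A component has at most one cycle. If it has one, try both values for the anchor of one part $K$ on the cycle; then $\ell_K$ is a constant and we can drop the arc leaving $K$. What remains is a rooted tree.

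Take a part $K$ with no children. For each value of $\ell_K$ and each feasible value of $x(K)$, it is optimal to assign $1$ to the required number of unfixed vertices of $K$ with smallest $f_v(1)-f_v(-1)$. So we can compute the minimum of the terms involving $K$ as a function of the value at its anchor $p$. Add this function to $f_p$, delete $K$, and repeat. At the root we obtain the minimum for the component.
\end{proof}

\section{Kernelization}

Two vertices are {\em twins} if their rows in $M$ are equal up to sign. This is an equivalence relation, and switching preserves it. Twins are adjacent and have the same other neighbours. The kernel uses the following two rules, each of which turns $(G,k)$ into an instance $(G',k')$.

\begin{rrule}\label{rule:twins}
If $X$ is a set of pairwise twins with $|X|>|N(X)|\ge1$, delete two vertices of $X$ and put $k'=k$.
\end{rrule}

\begin{rrule}\label{rule:triangle}
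If $uvw$ is a negative triangle and $v$ has degree two, delete $v$ and the edge $uw$. If the resulting graph is connected, put $k'=k-1$. Otherwise identify $u$ with $w$ and put $k'=k$.
\end{rrule}

Both rules can be tested in polynomial time, since within a class of twins the condition of Rule \ref{rule:twins} depends only on $|X|$. We call $G$ {\em reduced} if neither rule applies.

\begin{theorem}\label{thm:valid}
For both rules, $G'$ is a connected signed graph and $\ex{G'}-k'=\ex G-k$.
\end{theorem}
\begin{proof}
{\bf Rule \ref{rule:twins}:} Either a twin of the deleted vertices remains or $|N(X)|=1$, so $G'$ is connected. Switch a subset of $X$ so that all rows indexed by $X$ are equal, and fix an assignment to $V\setminus X$. The terms of $Q$ involving $X$ sum to $(x(X)+h)^2-h^2$ for an integer $h$ with $|h|\le|N(X)|\le|X|-1$. Among the possible values $-|X|,-|X|+2,\dots,|X|$ of $x(X)$, one that is nearest to $-h$ differs from $\pm|X|$. Deleting two vertices of $X$ only removes these two extreme values. So the minimum of $Q$ is unchanged, and by (\ref{eq:ex}) so is the excess.

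\smallskip\noindent
{\bf Rule \ref{rule:triangle}:} No assignment satisfies all three edges of a negative triangle, and for any $x_u,x_w$ some value of $x_v$ satisfies two of them. So the deletion lowers $\beta$ by $2$. If it disconnects the graph, there are two components, one containing $u$ and one containing $w$. Identifying $u$ with $w$ then gives a connected simple graph with the same $\beta$, because an assignment can be negated on one component. Finally, $\pt G-\pt{G'}$ is $\frac74$ without the identification and $2$ with it. So the excess drops by $1$ and $0$, respectively.
\end{proof}

From now on, let $G$ be reduced. Switch it, which keeps it reduced, and fix a decomposition as in Lemma \ref{lem:dec}. For $v$ in a part $K$, we can read row $v$ of $M$ from (\ref{eq:Q}):
\begin{equation}\label{eq:row}
(Mx)_v=x(K)+h_v+\sum_{L\text{ with anchor }v}\pm x(L).
\end{equation}

In each part $K$, fix a maximal family of disjoint pairs $\{u,v\}$ such that $h_u$ and $h_v$ are different linear forms. Let $j$ be the number of vertices in these pairs and $T$ the set of the other vertices of $K$. By maximality, all vertices of $T$ have the same form $h$ (take $h=0$ if $T=\emptyset$). Let $d$ be the number of nonzero terms of $h$. The {\em gain} of $K$ is the even number
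\[
g(K)=j+r,\qquad\text{where } r=\min\{|T|,\,2\lfloor d/2\rfloor\}.
\]
Put $\Gamma=\sum_{K\in\parts}g(K)$. Let $c(K)$ be the number of children of $K$, so that $\sum_K c(K)\le|\parts|$. The next three lemmas bound the total gain, the size of a part and the number of parts.

\begin{lemma}\label{lem:gain}
$\Gamma\le12\,\ex G$.
\end{lemma}
\begin{proof}
Every nonempty subgraph of $D$ has at most as many arcs as vertices, and hence has a vertex of degree at most two. So $D$ is $3$-colourable and has an independent set $I$ of total gain at least $\Gamma/3$.

Give the vertices of $S$ independent uniformly random signs. Independently, give each part $K\notin I$ a uniformly random assignment with $x(K)=0$. Then $Q(x|_S)$ has mean $|S|$. For $K\notin I$ we have $F_K=2\sum_{v\in K,s\in S}M_{vs}x_vx_s$, which has mean $0$.

Let $K\in I$. Its parent, if any, is not in $I$. So the variables in the forms $h_v$, $v\in K$, have been assigned, and they are independent uniform signs. For each chosen pair $\{u,v\}$, take a variable $x_w$ that occurs in $h_u-h_v$. Put $x_u=-x_v=\pm x_w$, with the sign for which $2x_u(h_u-h_v)$ has mean at most $-2$. Next, let $h'$ be the sum of $r$ of the terms of $h$. Its value is an even integer between $-|T|$ and $|T|$, and $|T|$ is even, so we can assign $T$ with $x(T)=-h'$. Then $x(K)=-h'$, and
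\[
\mathbb E[F_K]\le-j+\mathbb E\bigl[(h')^2-2h'h\bigr]=-j+r-2r=-g(K).
\]
By (\ref{eq:ex}) and (\ref{eq:Q}), $1-\ex G\le\mathbb E[Q(x)]\le|S|-\Gamma/3\le3\,\ex G+1-\Gamma/3$.
\end{proof}

\begin{lemma}\label{lem:size}
Every part $K$ satisfies $|K|\le2g(K)+2c(K)$.
\end{lemma}
\begin{proof}
If $r=|T|$ then $g(K)=|K|$, so assume that $r=2\lfloor d/2\rfloor$. Let $X$ be the set of vertices of $T$ that are not anchors; then $|X|\ge|K|-j-c(K)$. By (\ref{eq:row}), these vertices are twins. If $X\ne\emptyset$, then $|N(X)|=|K|+d-|X|$, and this is positive as $G$ is connected and $S\ne\emptyset$. Since Rule \ref{rule:twins} does not apply, $2|X|\le|K|+d$, which also holds if $X=\emptyset$. Hence $|K|\le2j+2c(K)+d$. As $|K|$ is even, we may replace $d$ by $r$.
\end{proof}

\begin{lemma}\label{lem:number}
$|\parts|\le2\Gamma$.
\end{lemma}
\begin{proof}
Call a part $K$ {\em thin} if $g(K)=0$ and $c(K)\le1$. At most $\Gamma/2$ parts have positive gain, and by Lemma \ref{lem:size} these include all childless parts. Since $\sum_Kc(K)\le|\parts|$, there are no more parts with two or more children than childless parts. So at most $\Gamma$ parts are not thin.

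Let $K$ be thin. By Lemma \ref{lem:size}, it has two vertices $u,v$ and exactly one child $L$, say with anchor $u$. As $g(K)=0$, we have $h_u=h_v=h$ and $d\le1$. By (\ref{eq:row}),
\[
(Mx)_v=x_u+x_v+h,\qquad (Mx)_u=x_u+x_v+h\pm x(L).
\]
If $h=\pm x_w$ with $w\notin L$, then $uvw$ is a negative triangle and $v$ has degree two, so Rule \ref{rule:triangle} applies. Therefore $N(K)\subseteq L$, and $N(K)\neq\emptyset$ as $G$ is connected. If $L$ were also thin, then $N(L)$ would likewise lie in a single part, which must be $K$. Then $K\cup L$ would be a component of $G$ that avoids $S$, which is impossible.

So each thin part has a child that is not thin. Distinct parts have distinct children, and hence at most $\Gamma$ parts are thin.
\end{proof}

\begin{theorem}\label{thm:kernel}
Every reduced connected signed graph $G$ has at most $75\,\ex G+1$ vertices. Consequently, given an instance $(G,k)$ of \smc, in polynomial time we can either conclude that it is a {\sc Yes}-instance or find an equivalent instance $(G',k')$ with $k'\le k$ and $|V(G')|\le75k'$.
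\end{theorem}
\begin{proof}
For a reduced graph, Lemmas \ref{lem:size}, \ref{lem:number} and \ref{lem:gain} give, in this order,
\[
n-|S|\le2\Gamma+2|\parts|\le6\Gamma\le72\,\ex G.
\]
Since $|S|\le3\,\ex G+1$, the first statement follows.

Given $(G,k)$, apply the two rules for as long as possible. Each application removes a vertex, so by Theorem \ref{thm:valid} we reach, in polynomial time, an equivalent instance $(G',k')$ with $G'$ reduced and $k'\le k$. If $|V(G')|>75k'$, then $\ex{G'}\ge k'$ and we answer {\sc Yes}.
\end{proof}

Neither rule creates a positive edge, and the kernelization never switches the graph: switching occurs only in its analysis. So an instance of \mc\ is reduced to an instance of \mc.

\begin{corollary}
\mc\ admits a kernel with at most $75k$ vertices.
\end{corollary}

\section{Extensions and Open Questions}

Neither rule can be omitted from Theorem \ref{thm:kernel}. Large all-negative cliques of odd size have excess $0$, and Rule \ref{rule:triangle} does not apply to them. A long cycle with a triangle built on each edge, all edges being negative, has excess $1$ and no twins. Paths are reduced and have excess $n-1$, so the bound on reduced graphs is tight up to the constant. We have not optimized the constant $75$, and leave its best value open.

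For graphs with positive integer edge weights, Lill, Petrova and Weber \cite{LPW} proved that {\sc Max Cut} above the Poljak-Turz\'ik bound is fixed-parameter tractable. Khargeliia and Sagunov \cite{KS} ask whether weighted problems of this kind have polynomial kernels. Lemmas \ref{lem:dec} and \ref{lem:struct} rely on unit weights, and we do not know whether they have weighted analogues that would answer this question.

\begin{thebibliography}{99}

\bibitem{CGJ} R. Crowston, G. Gutin and M. Jones, Directed acyclic subgraph problem parameterized above the Poljak-Turz\'ik bound. In {\em Proc. FSTTCS 2012}.

\bibitem{CGJM} R. Crowston, G. Gutin, M. Jones and G. Muciaccia, Maximum balanced subgraph problem parameterized above lower bound. {\em Theor. Comput. Sci.} 513 (2013), 53--64. arXiv:1212.6848.

\bibitem{CJM} R. Crowston, M. Jones and M. Mnich, Max-Cut parameterized above the Edwards-Erd\H{o}s bound. {\em Algorithmica} 72 (2015), 734--757.

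\bibitem{Edw} C. S. Edwards, Some extremal properties of bipartite subgraphs. {\em Canad. J. Math.} 25 (1973), 475--485; and An improved lower bound for the number of edges in a largest bipartite subgraph. In {\em Recent Advances in Graph Theory}, 1975.

\bibitem{EGK} P. Erd\H{o}s, A. Gy\'arf\'as and Y. Kohayakawa, The size of the largest bipartite subgraphs. {\em Discrete Math.} 177 (1997), 267--271.

\bibitem{EM} M. Etscheid and M. Mnich, Linear kernels and linear-time algorithms for finding large cuts. {\em Algorithmica} 80 (2018), 2574--2615.

\bibitem{FKSS} L. Faria, S. Klein, I. Sau and R. Sucupira, Improved kernels for Signed Max Cut parameterized above lower bound on $(r,\ell)$-graphs. {\em Discrete Math. Theor. Comput. Sci.} 19(1) (2017), \#14.

\bibitem{FHLMSS} D. Ferizovic, D. Hespe, S. Lamm, M. Mnich, C. Schulz and D. Strash, Engineering kernelization for maximum cut. arXiv:1905.10902, 2019.

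\bibitem{GY} G. Gutin and A. Yeo, Lower bounds for maximum weighted cut. {\em SIAM J. Discrete Math.} 37 (2023), 1142--1161.

\bibitem{KS} S. Khargeliia and D. Sagunov, Exploiting spanning trees for directed acyclicity. arXiv:2607.07705, 2026.

\bibitem{LPW} J. Lill, K. Petrova and S. Weber, Linear-time MaxCut in multigraphs parameterized above the Poljak-Turz\'ik bound. arXiv:2407.01071, 2024.

\bibitem{NT} N. V. Ngoc and Zs. Tuza, Linear-time approximation algorithms for the max cut problem. {\em Combin. Probab. Comput.} 2 (1993), 201--210.

\bibitem{PT} S. Poljak and D. Turz\'ik, A polynomial time heuristic for certain subgraph optimization problems with guaranteed worst case bound. {\em Discrete Math.} 58 (1986), 99--104.

\end{thebibliography}

\end{document}
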